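\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Dctf}{D^b_{ctf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\one}{\mathbf{1}}

\title{On constructibility in real \'etale cohomology: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Jin's theorem that motivic and topological constructibility coincide for complexes of real \'etale sheaves on a quasi-compact quasi-separated scheme of finite dimension. One inclusion is obtained by adjoining square roots, the other from Thom's lemma on polynomials in one variable. Neither compact objects nor bounds on cohomological dimension are needed. As a complement, we give a short proof of generic base change for these complexes.
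\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
The \emph{real scheme} $X_r$ of a scheme $X$ is the space of all orderings of all residue fields of $X$. By work of Coste, Roy and Scheiderer, sheaves on this space are the same as sheaves on the \emph{real \'etale site} of $X$ (\cite[Theorem 1.3]{Sch94}). For a ring $\Lambda$, the derived categories $D(X_r,\Lambda)$ carry the six functors, and Bachmann has related them to motivic homotopy theory (\cite{Bac}).

\subsection{}
\label{num:motcons}
There are thus two ways to say that an object of $D(X_r,\Lambda)$ is finite. Motivic homotopy theory suggests the thick subcategory $D_c(X_r,\Lambda)$ of \textbf{constructible objects}, generated by the complexes $Rf_!f^!\Lambda(d)$ with $f:Y\to X$ smooth and $d\in\mathbb{Z}$ (\cite[D\'efinition 2.2.3]{Ayo}). Topology suggests a condition in terms of stratifications. Our aim is to give an elementary proof of the main theorem of \cite{Jin}, which compares the two:

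\begin{theorem}[Jin; see Theorem~\ref{th:main}]
\label{th:intro}
Let $\Lambda$ be a ring and $X$ a quasi-compact quasi-separated scheme of finite dimension. A complex $K\in D(X_r,\Lambda)$ belongs to $D_c(X_r,\Lambda)$ if and only if $X_r$ has a finite stratification by locally closed constructible subsets on each of which $K$ is constant, with value a perfect complex of $\Lambda$-modules.
\end{theorem}

The proof in \cite{Jin} identifies both classes with the compact objects. On the motivic side it uses compact generation, deduced from Bachmann's comparison theorem \cite[Theorem 35]{Bac}. On the topological side the key input is Scheiderer's bound on the cohomological dimension of a spectral space (\cite[Corollary 4.6]{Sch92}). This is combined with the inequality $\dim X_r\leqslant\dim X$, a compactness criterion in unbounded derived categories (\cite[Proposition 1.1.9]{CD16}), and the description of the compact objects in a compactly generated category. Compact generation also underlies the related results in \cite[\S6.1]{AC} and \cite{Leh}.

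\subsection{}
We use none of these results, and compare generators instead. The topological class is generated by the sheaves $\Lambda_U$ for $U$ quasi-compact open, and also by the sheaves $\Lambda_Z$ for $Z$ closed constructible (Lemma~\ref{lm:thick}). The proof then consists of two observations.
\begin{enumerate}
\item The open set $U=\{a>0\}$ is one sheet of the \'etale double cover $t^2=a$. So $\Lambda_U$ is a direct summand of a motivic generator (Proposition~\ref{prop:roots}).
\item For the converse one has to push forward $\Lambda_Z$ along $\mathbb{P}^1_X\to X$. Cutting $Z$ according to the signs of derivatives, one may assume that its non-empty fibers are closed intervals. The direct image is then $\Lambda$ on the image of $Z$ and zero elsewhere (Proposition~\ref{prop:push}).
\end{enumerate}
The six functors occur in the statement, and we take them as given, as does \cite{Jin}. The standard properties that we need are listed in~\ref{num:formal}. Apart from these, the only theorem used is that of Tarski--Seidenberg.

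The ingredients are classical. Lemma~\ref{lm:thick} is a standard d\'evissage (compare \cite[\S6.1]{AC}), whose thickness assertion is also needed in \cite{Jin}. Adjoining square roots is a basic step in the comparison of the real \'etale site with $X_r$ (\cite[\S1]{Sch94}), and Lemma~\ref{lm:thom} is a form of Thom's lemma (\cite[Proposition 2.5.4]{BCR}). Proposition~\ref{prop:push} is a variant of Scheiderer's finiteness theorem for proper morphisms (\cite[\S17]{Sch94}), which we do not use; the reduction to relative dimension one is familiar from \'etale cohomology. The point of this note is that these elementary tools suffice for Theorem~\ref{th:intro}.

\subsection{}
Theorem~\ref{th:intro} is proved in Section~\ref{sec:cons}. Section~\ref{sec:genbc} is an independent complement on the generic base change theorem of \cite{Jin}. The proof there follows the method of Deligne and Cisinski (\cite[Th. finitude]{SGA45}, \cite[\S2.4]{Cis}), and also relies on resolution of singularities. We observe that the classical characteristic $0$ argument, by resolution and relative purity, is enough, and that it does not require the base to be quasi-excellent (Theorem~\ref{th:genbc}).

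\subsection{Conventions and notations}
Schemes are quasi-compact and quasi-separated, and smooth morphisms are separated and of finite presentation. We fix a ring $\Lambda$, commutative as in \cite[\S2]{Jin}. For $x\in X_r$, we write $\kappa(x)$ for the real closure of the corresponding ordered field.

The space $X_r$ is spectral. If $X=\Spec A$, its quasi-compact opens are the finite unions of \emph{basic} opens $\{a_1>0,\dots,a_n>0\}$ with $a_i\in A$. A subset of a spectral space is \emph{constructible} if it is a Boolean combination of quasi-compact opens. The closed constructible subsets are the complements of the quasi-compact opens.

\subsection{}
\label{num:MV}
Let $M$ be a topological space and $K\in D(M,\Lambda)$. For $S\subset M$ locally closed, $K_S$ denotes the extension by zero of $K_{|S}$. Complexes of $\Lambda$-modules are regarded as constant complexes of sheaves. Induction on the Mayer--Vietoris triangles gives the following principle: if $S_1,\dots,S_m$ are all open or all closed, then $K_{S_1\cup\dots\cup S_m}$ lies in the triangulated subcategory generated by the $K_S$, where $S$ runs through the intersections of one or more of the $S_i$.

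\section{Constructibility}
\label{sec:cons}

In this section we prove Theorem~\ref{th:intro}.

\subsection{}
\label{num:formal}
Let $f:Y\to X$ be separated and of finite presentation. We use the following parts of the six functors formalism (\cite{Bac}, \cite[\S2.4]{CD19}; see also \cite[\S16]{Sch94} for (b) and \cite{JX} for (d)).
\begin{enumerate}
\item[(a)] The functors $Rf_!$ are compatible with composition. If $f$ is proper, then $Rf_!=Rf_*$. If $f$ is \'etale, then $Rf_!$ is left adjoint to $f^*=f^!$. In particular $Rf_!$ is extension by zero for an open or closed immersion.
\item[(b)] (Proper base change) For the projection $p:\mathbb{P}^1_X\to X$, a sheaf $\mathcal{F}$ on $(\mathbb{P}^1_X)_r$ and $x\in X_r$, the canonical map $(Rp_*\mathcal{F})_x\to R\Gamma((\mathbb{P}^1_{\kappa(x)})_r,\mathcal{F})$ is an isomorphism.
\item[(c)] (Homotopy invariance) For a real closed field $F$, the map $\Lambda\to R\Gamma((\mathbb{A}^1_F)_r,\Lambda)$ is an isomorphism.
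\item[(d)] (Purity) Tate twists are shifts. If $f$ is smooth, then $f^!\Lambda$ is, Zariski locally on $Y$, a shift of $\Lambda$.
\end{enumerate}

\begin{definition}
Let $M$ be a spectral space. As in \cite{Jin}, a complex $K\in D(M,\Lambda)$ belongs to $\Dctf(M,\Lambda)$ if there are closed constructible subsets $\emptyset=Z_0\subset\dots\subset Z_n=M$ such that $K$ is constant with perfect value on each stratum $Z_i-Z_{i-1}$.

A complex on any topological space is called \textbf{lisse} if it is locally constant with perfect values.
\end{definition}

\begin{lemma}
\label{lm:thick}
Let $M$ be a spectral space. Then $\Dctf(M,\Lambda)$ is a thick subcategory of $D(M,\Lambda)$ containing the lisse complexes. As a thick subcategory, it is generated by the $\Lambda_Z$ with $Z$ closed constructible, and also by the $\Lambda_U$ with $U$ quasi-compact open.
\end{lemma}

\begin{proof}
We first show that the lisse complexes on any space form a thick subcategory. For a perfect complex $C$, a complex of sheaves $K$ and a point $x$, the map
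\begin{align}
\label{eq:germs}
\varinjlim_{V\ni x}\Hom_{D(V,\Lambda)}(C,K_{|V})\to\Hom_{D(\Lambda)}(C,K_x)
\end{align}
is bijective, because this holds for $C=\Lambda[n]$ and both sides are cohomological in $C$. So a morphism of lisse complexes is locally a constant morphism. Hence its cone is lisse, and if it is invertible at $x$, it is invertible near $x$. Suppose now that $K\oplus L$ is lisse. Then $K_x$ and $L_x$ are perfect, and by~\eqref{eq:germs} their identity maps extend to morphisms $K_x\to K$ and $L_x\to L$ near $x$. The sum of these two morphisms is invertible near $x$, hence so is each. Thus $K$ is lisse.

A finite family $(U_i)$ of quasi-compact opens cuts $M$ into the \emph{cells} $\bigcap_{i\in J}U_i-\bigcup_{i\notin J}U_i$. Listed by increasing $|J|$, they form a stratification. We claim that $K\in\Dctf(M,\Lambda)$ if and only if $K$ is lisse on all cells of some family. For necessity, take $U_i=M-Z_i$. Conversely, each cell is quasi-compact, so it is covered by finitely many quasi-compact opens of $M$ on whose traces $K$ is constant, and we add these opens to the family. This proves the claim. Since its condition survives enlarging the family, the first assertion follows.

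Finally, an object of $\Dctf(M,\Lambda)$ is an iterated extension of complexes $C_{Z_i-Z_{i-1}}$ with $C$ perfect. Such a complex lies in the thick subcategory generated by $\Lambda_{Z_i-Z_{i-1}}$, which is the fiber of $\Lambda_{Z_i}\to\Lambda_{Z_{i-1}}$. Moreover $\Lambda_Z$ is the cone of $\Lambda_{M-Z}\to\Lambda_M$.
\end{proof}

\begin{proposition}
\label{prop:roots}
For every quasi-compact open $U\subset X_r$, the sheaf $\Lambda_U$ lies in $D_c(X_r,\Lambda)$.
\end{proposition}

\begin{proof}
By~\ref{num:MV} we may assume that $U$ lies over an affine open $\Spec A\subset X$, and by~\ref{num:MV} again that $U=\{a_1>0,\dots,a_n>0\}$ with $a_i\in A$. Consider the \'etale morphism
\begin{align}
g:Y=\Spec A[\tfrac12,t_1^{\pm1},\dots,t_n^{\pm1}]/(t_1^2-a_1,\dots,t_n^2-a_n)\to X.
\end{align}
The subset $V=\{t_1>0,\dots,t_n>0\}$ of $Y_r$ is open and closed, since the $t_i$ are units. It maps bijectively onto $U$, since a positive element of a real closed field has exactly one positive square root. This bijection is a homeomorphism, since \'etale morphisms induce open maps of real schemes.\footnote{Here this can be seen directly. Adjoining one root at a time, assume $n=1$. For $b,c\in A[1/2a]$, the image of $V\cap\{b+ct>0\}$ is the trace on $U$ of $\{b>0,\,c>0\}\cup\{b>0,\,b^2>ac^2\}\cup\{c>0,\,ac^2>b^2\}$.} By~\ref{num:formal}(a), naturally in $K\in D(X_r,\Lambda)$,
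\begin{align}
\Hom(Rg_!\Lambda_V,K)=H^0(V,g^*K)=H^0(U,K)=\Hom(\Lambda_U,K).
\end{align}
So $\Lambda_U\simeq Rg_!\Lambda_V$, which is a direct summand of $Rg_!\Lambda=Rg_!g^!\Lambda$.
\end{proof}

\subsection{}
\label{num:tarski}
We turn to the other inclusion. Let $X=\Spec A$ and let $Z$ be a constructible subset of $(\mathbb{A}^1_X)_r$, that is, one defined by sign conditions on finitely many polynomials in $A[t]$. For $x\in X_r$, the same conditions define the inverse image $Z_x\subset(\mathbb{A}^1_{\kappa(x)})_r$ of $Z$, and its set of rational points $Z(x)\subset\kappa(x)$. The Tarski--Seidenberg theorem, which is quantifier elimination for real closed fields (\cite[\S5.2]{BCR}), gives:
\begin{enumerate}
\item the set $\{x\in X_r\mid Z(x)\neq\emptyset\}$ is constructible;
\item two constructible subsets of $(\mathbb{A}^1_{\kappa(x)})_r$ with the same rational points are equal.
\end{enumerate}
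Put $I=\{-1\leqslant t\leqslant1\}\subset(\mathbb{A}^1_X)_r$. We call a closed constructible subset $Z\subset I$ \textbf{convex} if each $Z(x)$ is empty or an interval $[a,b]$ with $a\leqslant b$ in $\kappa(x)$. Finite intersections of convex subsets are convex.

\begin{lemma}[Thom]
\label{lm:thom}
Every closed constructible subset of $I$ is a finite union of convex subsets.
\end{lemma}

\begin{proof}
Such a subset is built by finite unions and intersections from sets $I\cap\{P\geqslant0\}$ with $P\in A[t]$, so it is enough to treat one of these. If $\deg P\leqslant n$, it is the union over all signs $\varepsilon_i=\pm1$ of the sets
\begin{align}
I\cap\{P\geqslant0,\ \varepsilon_1P'\geqslant0,\ \dots,\ \varepsilon_nP^{(n)}\geqslant0\}.
\end{align}
To see that these are convex, start from $[-1,1]\subset\kappa(x)$ and impose the inequalities from right to left. Each polynomial is monotone on the closed interval obtained so far, because its derivative does not change sign there. So its inequality cuts out a closed subinterval or the empty set.
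\end{proof}

\begin{proposition}
\label{prop:push}
If $f:Y\to X$ is separated and of finite presentation, then $Rf_!$ sends $\Dctf(Y_r,\Lambda)$ into $\Dctf(X_r,\Lambda)$.
\end{proposition}

\begin{proof}
Assume first that $X$ is affine and that $f$ is the projection $p:\mathbb{P}^1_X\to X$. By Lemma~\ref{lm:thick} it suffices to consider $Rp_*\Lambda_Z$ with $Z$ closed constructible. The subset $I$ is closed and constructible in $(\mathbb{P}^1_X)_r$, its complement being $\{-1<s<1\}$ in the chart $s=1/t$. Together with its image under the automorphism $t\mapsto1/t$, it covers $(\mathbb{P}^1_X)_r$. So by~\ref{num:MV} and symmetry we may assume that $Z\subset I$, and by~\ref{num:MV} and Lemma~\ref{lm:thom} that $Z$ is convex.

Let $T=\{x\in X_r\mid Z(x)\neq\emptyset\}$. By~\ref{num:formal}(b), the stalk at $x$ of the canonical map $\Lambda\to Rp_*\Lambda_Z$ is
\begin{align}
\label{eq:unit}
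\Lambda\to R\Gamma(Z_x,\Lambda).
\end{align}
By~\ref{num:tarski}(2), the set $Z_x$ is empty for $x\notin T$, and of the form $\{a\leqslant t\leqslant b\}$ for $x\in T$. In the second case $Z_x$ is a retract of $(\mathbb{A}^1_{\kappa(x)})_r$: collapse the closed subsets $\{t\leqslant a\}$ and $\{t\geqslant b\}$ to the points $a$ and $b$. So \eqref{eq:unit} is a retract of the isomorphism~\ref{num:formal}(c), and is an isomorphism. Therefore $Rp_*\Lambda_Z$ restricts to $\Lambda$ on $T$ and to $0$ on its complement. Since $T$ is constructible by~\ref{num:tarski}(1), this complex lies in $\Dctf(X_r,\Lambda)$.

Next, extension by zero from a quasi-compact open or a closed constructible subspace preserves $\Dctf$, as one sees on the generators of Lemma~\ref{lm:thick}. If $X$ and $Y$ are affine, then $f$ is a closed immersion $Y\to\mathbb{A}^n_X$ of finite presentation, followed by $n$ morphisms of the form $\mathbb{A}^1_W\subset\mathbb{P}^1_W\to W$ with $W$ affine. This settles the affine case.

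In general, it suffices to consider $Rf_!\Lambda_U$ with $U\subset Y_r$ quasi-compact open. By~\ref{num:MV} we may assume that $U\subset Y'_r$, where $f':Y'\to X'$ is a restriction of $f$ to affine opens. Then $Rf_!\Lambda_U$ is the extension by zero of $Rf'_!\Lambda_U$, and the affine case applies.
\end{proof}

\begin{theorem}
\label{th:main}
For every quasi-compact quasi-separated scheme $X$ of finite dimension and every ring $\Lambda$, we have $D_c(X_r,\Lambda)=\Dctf(X_r,\Lambda)$.
\end{theorem}

\begin{proof}
Lemma~\ref{lm:thick} and Proposition~\ref{prop:roots} give $\Dctf(X_r,\Lambda)\subset D_c(X_r,\Lambda)$. Conversely, let $f:Y\to X$ be smooth. Then $f^!\Lambda(d)$ is lisse by~\ref{num:formal}(d), so $Rf_!f^!\Lambda(d)$ lies in $\Dctf(X_r,\Lambda)$ by Lemma~\ref{lm:thick} and Proposition~\ref{prop:push}. This subcategory is thick, so it contains $D_c(X_r,\Lambda)$.
\end{proof}

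\begin{remark}
\begin{enumerate}
\item The dimension of $X$ does not enter the argument, which applies whenever the properties~\ref{num:formal} are available.
\item No condition on $\Lambda$ is needed because the cover in Proposition~\ref{prop:roots} splits over $U$. For \'etale motives the analogous comparison holds with ind-regular coefficients but fails in general, as shown by Ruimy and Tubach (\cite{RT}).
\end{enumerate}
\end{remark}

\section{Generic base change}
\label{sec:genbc}

In this section $\mathcal{T}(X)$ denotes either $D(X_r,\Lambda)$ or the category $\mathbf{SH}(X_r)$ of sheaves of spectra. Its unit is $\one$, and $\mathcal{T}_c(X)$ is defined as in~\ref{num:motcons}. We now use localization, proper base change and relative purity in general (\cite{Bac}, \cite[\S2.4]{CD19}), as well as resolution of singularities over a field of characteristic $0$ (\cite{Hir}). The method is classical; for the d\'evissage in a motivic setting, compare \cite[\S2.2]{Ayo}.

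\subsection{}
\label{num:good}
Let $S$ be a noetherian scheme of finite dimension, and let $W\xrightarrow{g}X\xrightarrow{f}Y$ be morphisms of $S$-schemes of finite type. An object $K\in\mathcal{T}(X)$ \textbf{satisfies generic base change along $f$}, or for short is \textbf{$f$-good}, if there is a dense open $U\subset S$ such that
\begin{align}
(Rf_*K)_{|Y\times_SV}\to Rf_{V*}(K_{|X\times_SV})
\end{align}
is an isomorphism for every morphism $V\to U$. The following properties are formal.
\begin{enumerate}
\item[(a)] The $f$-good objects form a thick subcategory, stable under twists.
\item[(b)] If $f$ is proper, every object is $f$-good, by proper base change.
\item[(c)] If $L\in\mathcal{T}(W)$ is $g$-good, then $L$ is $fg$-good if and only if $Rg_*L$ is $f$-good. Indeed, base change maps are compatible with composition.
\item[(d)] Being good is Zariski local on $Y$. By Mayer--Vietoris, it may also be checked on the members of a finite open cover of $X$ and their intersections. Applying this twice, one reduces first to $X$ quasi-affine and then to $X$ affine.
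\end{enumerate}

\begin{lemma}
\label{lm:unit}
Assume that $S$ is integral, with function field $k$ of characteristic $0$. Let $h:W\to Y$ be a morphism of $S$-schemes of finite type, with $W_k$ smooth over $k$. Then $\one$ is $h$-good.
\end{lemma}

\begin{proof}
Assume first that $Y$ is smooth over $S$, and that $h$ is the inclusion of the complement of a divisor $D_1\cup\dots\cup D_m$ with strict normal crossings relative to $S$. We use induction on $m$, the case $m=0$ being trivial. Working locally on $Y$, we may assume that $D_m$ is principal. Factor $h$ as
\begin{align}
W\xrightarrow{j}W'=Y-(D_1\cup\dots\cup D_{m-1})\xrightarrow{u}Y,
\end{align}
and let $i:E=D_m\cap W'\to W'$ be the closed complement of $j$. Localization and relative purity give a cofiber sequence
\begin{align}
\label{eq:gysin}
Ri_*\one(-1)[-2]\to\one\to Rj_*\one
\end{align}
compatible with every base change on $S$. In particular $\one$ is $j$-good. By induction, $\one$ is good for $u$ and for $E\to D_m$. Since $D_m\to Y$ and $i$ are proper, \ref{num:good}(b) and (c) show that $\one$ is $ui$-good, and then that $Ri_*\one$ is $u$-good. By~\eqref{eq:gysin} the object $Rj_*\one$ is $u$-good, so $\one$ is $h$-good by~\ref{num:good}(c).

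In general, we may assume by~\ref{num:good}(d) that $Y$ and $W$ are affine. By Hironaka's theorem, $W_k$ is the complement of a strict normal crossings divisor in a smooth $k$-scheme projective over $Y_k$. After shrinking $S$, this spreads out to a factorization of $h$ as an open immersion of the above kind followed by a proper morphism. We conclude by~\ref{num:good}(b) and (c).
\end{proof}

\begin{theorem}
\label{th:genbc}
Let $S$ be a noetherian scheme of finite dimension and $f:X\to Y$ a morphism of $S$-schemes of finite type. Then all objects of $\mathcal{T}_c(X)$ satisfy generic base change along $f$.
\end{theorem}

\begin{proof}
We may shrink $S$, and nilpotents do not affect real schemes. So we may assume that $S$ is integral, with function field $k$. If $k$ has positive characteristic, all real schemes involved are empty. Assume therefore that $k$ has characteristic $0$ and, by~\ref{num:good}(d), that $X$ is affine.

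By purity and Mayer--Vietoris, it suffices to show that $Rg_!\one$ is $f$-good for every separated morphism $g:W\to X$ of finite type. We use induction on $\dim W_k$. If $W_k$ is empty, then so is $W$ after shrinking $S$. In general, let $W^\circ\subset W$ be an open subscheme with $W^\circ_k$ dense in $W_k$. By localization and the induction hypothesis for $W-W^\circ$, the assertions for $W$ and for $W^\circ$ are equivalent.

We may take $W$ reduced. Then $W_k$ has a dense smooth affine open subscheme. By Hironaka's theorem, this is also a dense open subscheme of a smooth $k$-scheme projective over $X_k$. Spreading out and using the above equivalence twice, we may assume that $g$ is proper and $W_k$ is smooth. Now $\one$ is $g$-good by~\ref{num:good}(b) and $fg$-good by Lemma~\ref{lm:unit}. Hence $Rg_!\one=Rg_*\one$ is $f$-good by~\ref{num:good}(c).
\end{proof}

\end{document}
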